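\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Finiteness of modular evaluations of\\ Gaussian hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behind the supercongruences of Rodriguez-Villegas lie identities which express Gaussian hypergeometric series through Fourier coefficients of modular forms. We prove that such identities are sporadic. Among the series of all lengths which are defined over $\Q$ and have trivial bottom line, only finitely many have a modular evaluation at some non-zero rational argument. At the arguments $\pm1$ we prove more: for a series of length $d$, the submotive containing the holomorphic form has rank $\gg\log\log d$. In particular, only finitely many of these motives contain that of a newform of weight $d$.
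\end{abstract}

\maketitle

\section{Introduction}

The \emph{Gaussian hypergeometric series} of Greene \cite{G} take a simple form when every bottom line character is the trivial character $\varepsilon$. For characters $A_1,\dotsc,A_d$ of $\F_p^*$, extended by $A_i(0):=0$, and $t\in\F_p^*$, orthogonality turns Greene's definition into
\begin{equation}\label{eq:Greene}
{_dF_{d-1}}\left(\begin{array}{cccc}A_1,&A_2,&\dotsc,&A_d\\ &\varepsilon,&\dotsc,&\varepsilon\end{array}\Big|\;t\right)_p
=p^{1-d}\sum_{x_1\dotsm x_d=t}\overline{A}_1(1-x_1)\dotsm\overline{A}_d(1-x_d).
\end{equation}
For $M\geq2$, call $\{a/M: 0<a<M,\ \gcd(a,M)=1\}$ the \emph{block} of denominator $M$. A \emph{datum} of length $d$ is a multiset $\alpha=\{\alpha_1,\dotsc,\alpha_d\}$ which is a union of blocks, with repetition allowed. This is the usual condition for a series to be defined over $\Q$. Let $m$ be the least common denominator of the $\alpha_i$. For $p\equiv1\pmod m$, let $G_p(\alpha;t)$ be $(-p)^{d-1}$ times \eqref{eq:Greene}, where $A_i$ is the $m\alpha_i$-th power of a fixed character of order $m$. Its classical counterpart is the truncated series
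\begin{equation*}
S_p(\alpha;t):=\sum_{k=0}^{p-1}\frac{(\alpha_1)_k\dotsm(\alpha_d)_k}{k!^d}\,t^k,\qquad (a)_k:=a(a+1)\dotsm(a+k-1).
\end{equation*}

Much of the interest in these sums comes from identities such as the following.

\begin{theorem}[Ahlgren and Ono \cite{AO}; Frechette, Ono and Papanikolas \cite{FOP}]\label{thm:AO}
Let $a(n)$ and $b(n)$ be the coefficients of the newforms on $\Gamma_0(8)$ of weights $4$ and $6$. For odd primes $p$,
\begin{equation*}
G_p(\tfrac12,\tfrac12,\tfrac12,\tfrac12;1)=a(p)+p,\qquad
G_p(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12;1)=b(p)+p\,a(p)+\bigl(\tfrac{-1}{p}\bigr)p^2 .
\end{equation*}
\end{theorem}

\noindent Many more identities of this kind have been found, at $t=1$ and at other rational arguments; see \cite{O, DM, GLRT}. They are closely tied to supercongruences. Rodriguez-Villegas \cite{RV} conjectured a supercongruence for $S_p(\alpha;1)$ for each of the $22$ data of length $2$, $3$ or $4$. McCarthy \cite{Mc} used the $p$-adic gamma function to extend $G_p(\alpha;1)$ to all odd $p\nmid m$, and related the extension to $S_p(\alpha;1)$ in all $22$ cases. In length $4$, after cases settled by Kilbourn \cite{Ki} and McCarthy \cite{Mc2} among others, the final result is as follows.

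\begin{theorem}[Long, Tu, Yui and Zudilin \cite{LTYZ}]
For each of the $14$ data $\alpha$ of length $4$ there is a newform $f$ of weight $4$ such that $S_p(\alpha;1)\equiv a_p(f)\pmod{p^3}$ for all primes $p>5$.
\end{theorem}

\noindent For the datum of length $6$ in Theorem \ref{thm:AO}, Osburn, Straub and Zudilin \cite{OSZ} proved that $S_p(\alpha;1)\equiv b(p)\pmod{p^3}$, and Mortenson observed the same congruence modulo $p^5$.

Roberts and Rodriguez Villegas \cite{RRV} proposed an explanation. For $t=\pm1$, let $A$ be the smallest submotive of the hypergeometric motive of $(\alpha,t)$ which contains the holomorphic form, and let $r$ be the first gap in its Hodge numbers. They conjectured that $S_p(\alpha;t)$, when it is a $p$-adic unit, is congruent modulo $p^r$ to the trace of Frobenius on $A$. The best possible modulus $p^{d-1}$ occurs when $A$ has rank two, as the motive of a newform of weight $d$ does.

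How far does this list of modular examples go? It is remarked in \cite{RRV} that $A$ should typically have rank greater than two when $d$ is large. Beukers and Delaygue \cite{BD} report computations for $\alpha=\{\frac12,\dotsc,\frac12\}$ which point the same way, and so does the conjecture of Roberts \cite{Ro} that non-CM newforms with rational coefficients have bounded weight. However, the question concerns individual fibres, about which the monodromy of the family says nothing, and we know of no result which excludes infinitely many further examples. We show that the list is finite.

\section{Statement of Results}

Throughout, $\alpha$ is a datum of length $d\geq3$ and $N$ is its largest denominator. There are only finitely many data of each length.

\begin{defi}
Let $t\in\Q^*$. We say that $(\alpha,t)$ has a \emph{modular evaluation} if there are finitely many newforms $f_i$ and Dirichlet characters $\chi_j$, algebraic numbers $c_i,c'_j$ and integers $k_i,k'_j$ such that
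\begin{equation*}
G_p(\alpha;t)=\sum_i c_i\,p^{k_i}a_p(f_i)+\sum_j c'_j\,p^{k'_j}\chi_j(p)
\end{equation*}
for all but finitely many primes $p\equiv1\pmod m$.
\end{defi}

\noindent The number of newforms is not restricted, and neither are their weights, levels, characters or coefficient fields. They may have complex multiplication.

\begin{theorem}\label{thm:A}
There is an absolute constant $d_0$ such that, if $d>d_0$, then $(\alpha,t)$ has no modular evaluation for any $t\in\Q^*$. Hence only finitely many data have a modular evaluation at some non-zero rational argument.
\end{theorem}

A supercongruence needs only one small factor of the motive, and our second theorem rules this out too. We first fix a model. Let
\begin{equation*}
X_t:\ x_1\dotsm x_d=t,\quad x_i\neq1,\qquad\qquad g:=\prod_{i=1}^d(1-x_i)^{-\alpha_i}.
\end{equation*}
Let $Y_t$ be the $\mu_m$-torsor over $X_t$ obtained by adjoining the monomials $\prod(1-x_i)^{\lambda_i}$ with $\lambda\in\Z^d+\Z\alpha$. The group $(\Z/m\Z)^*$ permutes each block. It therefore acts on $X_t$ and $Y_t$ by permuting coordinates. Twisting by this action along $K:=\Q(\mu_m)$ turns $\mu_m$ into a constant cyclic group, and $Y_t$ into a variety $Y'_t$ over $\Q$ on which this group acts (compare \cite{Be, KV}). Let $Z_t$ be a smooth projective equivariant compactification of $Y'_t$. For a faithful character $\chi$ of the cyclic group, put
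\begin{equation*}
V_\ell:=H^{d-1}(Y'_{t,\Qbar},\Qbar_\ell)^\chi,\qquad
W_\ell:=\text{the image of }H^{d-1}(Z_{t,\Qbar},\Qbar_\ell)^\chi\text{ in }V_\ell .
\end{equation*}
The permutations are still defined over $\Q$ after twisting, so these representations do not depend on $\chi$. Up to a Dirichlet character, $W_\ell$ realizes the pure part of the hypergeometric motive of $(\alpha,t)$. The \emph{levels} of a subquotient $A$ of $W_p$ are the integers $h$ for which the Hodge filtration of $D_{\dR}(A)$ jumps at $d-1-h$. They are distinct, by Proposition \ref{prop:dR} below.

\begin{defi}
Let $0=h_1<\dots<h_n=d-1$. We say that $(\alpha,t)$ has an \emph{outer factor} of rank $n$ with these levels if, for every odd prime $p\nmid m$, the representation $W_p$ has a subrepresentation with levels $h_1,\dotsc,h_n$.
\end{defi}

\noindent The submotive $A$ of \cite{RRV} gives an outer factor, and the depth predicted there is $r=h_2$.

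\begin{theorem}\label{thm:B}
There is an absolute constant $C$ with the following property. If $t=\pm1$ and $(\alpha,t)$ has an outer factor with levels $h_1<\dots<h_n$, then
\begin{equation*}
h_{k+1}\leq\bigl((h_k+2)\log d\bigr)^C+Cn\log d\qquad(1\leq k<n).
\end{equation*}
When $t=-1$ the term $Cn\log d$ may be omitted.
\end{theorem}

\begin{cor}\label{cor:rank}
There is an absolute constant $c>0$ such that every outer factor at $t=\pm1$ has rank at least $c\log\log d$. So, for each $n$, only finitely many pairs $(\alpha,\pm1)$ have an outer factor of rank at most $n$.
\end{cor}

\begin{cor}\label{cor:RV}
For only finitely many pairs $(\alpha,\pm1)$ does the hypergeometric motive have the motive of a newform of weight $d$ as a submotive.
\end{cor}

\noindent Thus the mechanism behind the supercongruences of Rodriguez-Villegas and Mortenson produces the modulus $p^{d-1}$ only finitely often. By Corollary \ref{cor:rank}, allowing motives of Siegel modular forms of bounded genus, or any other motives of bounded rank, still leaves a finite list. Our constants are effective, but we have not computed them; Theorem \ref{thm:AO} shows that $d_0\geq6$. We make no claim about congruences which do not come from a splitting of the motive.

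The proofs use the deformed truncated series
\begin{equation}\label{eq:F}
F_p(z):=\sum_{k=0}^{p-1}t^kf_k(z),\qquad f_k(z):=\frac{(\alpha_1+z)_k\dotsm(\alpha_d+z)_k}{(1+z)_k^d},
\end{equation}
at small primes $p$. A large Hodge gap forces $F_p(z)$, multiplied by a quotient of $p$-adic gamma functions, to be $p$-adically very close to a polynomial of small degree. The reflection formula removes the gamma factor from $F_p(z)F_p(-z)$. What remains is a system of congruences between rational numbers, and we show that it is too strong to hold. One prime suffices when $N$ is small. When $N$ is large, we construct a single non-zero integer which would have too many prime factors.

The principle that a splitting constrains the Frobenius matrix underlies \cite{RRV}, and is developed by Beukers and Vlasenko \cite{BV} and Fu \cite{Fu}. Our description of Frobenius is a form of Dwork's \cite{Dw}; see also Kedlaya \cite{Ke}.

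Section 3 describes the cohomology and its Frobenius, and proves the two bounds for congruences. The results above are deduced in Section 4.

\section{Preliminaries}

\subsection{Cohomological preliminaries}
Put $\theta_i:=x_i\,\partial/\partial x_i$, $\Omega:=d\log x_2\wedge\dots\wedge d\log x_d$ and $\omega:=g\,\Omega$. After permuting coordinates, the $\chi$-part of the de Rham cohomology of $Y_t$ is the cohomology of $X_t$ with coefficients in $g\,\mathcal O$. We use repeatedly that $\alpha$ is stable under $a\mapsto1-a$, so that $\sum\alpha_i=d/2$.

\begin{lemma}\label{lem:ncd}
Over a base on which $t$ is invertible, and on which $t-1$ is either invertible or zero, $X_t$ is the complement of a relative normal crossings divisor in a smooth proper scheme. Over $\mathbb C$, the form $\omega$ is holomorphic on $Z_t$.
\end{lemma}

\begin{proof}
Any $d-1$ of the $x_i$ are coordinates on the torus $\prod x_i=t$. Choose a smooth toric compactification on which every $x_i$ extends to a map to $\mathbb P^1$. At a point where the $x_i$ are not all $1$, those which equal $1$ are part of a system of coordinates on the torus orbit through the point. So the divisors $x_i=1$ and the toric boundary cross normally there. The point $(1,\dotsc,1)$ occurs only when $t=1$, and blowing it up gives normal crossings.

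Along each boundary component $u=0$, the form $\omega$ is $u^{c}$ times a logarithmic form. Here $c=1-\alpha_i$ on $x_i=1$, and $c=d/2-1$ on the exceptional divisor. On a toric divisor $c>0$, since some $x_i$ has a pole there. So $\omega$ is square integrable, and hence holomorphic on $Z_t$.
\end{proof}

For a polynomial $P(s)$, define
\begin{equation*}
\rho(P):=s^dP(s)-t\,(s+\alpha_1)\dotsm(s+\alpha_d)\,P(s+1).
\end{equation*}
This raises degrees by exactly $d'$, where $d':=d$ if $t\neq1$ and $d':=d-1$ if $t=1$. Let $H_t$ be the space of polynomials of degree less than $d'$. Each polynomial $Q$ is congruent, modulo the image of $\rho$, to a unique element $\red Q$ of $H_t$.

\begin{prop}\label{prop:dR}
Let $t\neq0$ lie in a field of characteristic zero.

\noindent\textup{(1)} The cohomology of $X_t$ with coefficients in $g\,\mathcal O$ vanishes outside degree $d-1$. In that degree it is identified with $H_t$ by $P\mapsto P(\theta_1)g\,\Omega$.

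\noindent\textup{(2)} The graded pieces of the Hodge filtration have dimension at most one. The cohomology is pure of weight $d-1$ if $t\neq1$.

\noindent\textup{(3)} Every element of $\Fil^{d-1-j}H_t$ has degree at most $j$.
\end{prop}

\begin{proof}
Let $t$ vary, and put $\theta:=t\,d/dt$. The relative de Rham complex computes the multiplicative convolution of the $\mathcal D$-modules generated by the functions $(1-x)^{-\alpha_i}$. By \cite[Theorem 5.3.1 and Corollary 3.2.1]{Ka}, its only cohomology is an irreducible hypergeometric module $\mathcal M$ in degree $d-1$. The fields $\theta_i-\theta_1$ are tangent to the fibres, so each $\theta_i$ induces $\theta$ on $\mathcal M$. The identity
\begin{equation}\label{eq:ode}
\theta_1\dotsm\theta_d\,g=x_1\dotsm x_d\,(\theta_1+\alpha_1)\dotsm(\theta_d+\alpha_d)\,g
\end{equation}
shows that $\omega$ is killed by $\mathcal L:=\theta^d-t\prod(\theta+\alpha_i)$. The class of $\omega$ is non-zero, since for $|t|<1$ its integral over $|x_i|=|t|^{1/d}$ is a non-zero multiple of the hypergeometric series. As $\mathcal D/\mathcal{DL}$ is also irreducible, it is isomorphic to $\mathcal M$. This module has no torsion, and its fibre at $t$ is the cokernel of $\rho$. This proves (1).

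Over $t\neq1$ the variation of mixed Hodge structure is irreducible. So it is pure, and its weight is $d-1$ by Lemma \ref{lem:ncd}. Its monodromy at $0$ is a single unipotent Jordan block \cite{BH}, so all $d$ Hodge numbers are $1$. By Griffiths transversality and (1), $\Fil^{d-1-j}$ is spanned by $\omega,\theta\omega,\dotsc,\theta^j\omega$. This proves (2) and (3) for $t\neq1$.

Now put $u:=t-1$, and let $\iota$ be the inclusion of the point $1$. In Saito's theory \cite{Sa}, $\iota^!$ commutes with direct image and is computed by the variation map from vanishing cycles to nearby cycles. So $H_1=\mathcal M/u\mathcal M$ is a quotient of the unipotent nearby cycles, with the filtration induced by the limit Hodge filtration. This gives (2). It also shows that a class in $\Fil^{d-1-j}H_1$ is represented by a local section $\eta$ of $\mathcal M$ which lies in $\Fil^{d-1-j}$ for $u\neq0$. We may assume that $j\leq d-2$ and $\eta\neq0$. Then
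\begin{equation*}
\eta=u^{-\nu}\sum_{i=0}^j r_i(u)\Bigl(u\frac{d}{du}\Bigr)^i\omega,
\end{equation*}
where $\nu\in\Z$ and the $r_i$ are regular at $0$ and do not all vanish there.

We have $\Hom_{\mathcal D}(\mathcal M,\mathbb C[[u]])=(\mathcal M/u\mathcal M)^\vee$. For $0\leq a\leq d-2$, let $y_a$ be the homomorphism whose value at $u=0$ is the coefficient of $s^a$. Then $y_a(\omega)$ has order exactly $a$. The polynomial $\sum r_i(0)a^i$ is non-zero for some $a\in\{0,\dotsc,j\}$. For this $a$, the power series $y_a(\eta)$ has order $a-\nu$, so $\nu\leq j$. Hence $y_a(\eta)$ vanishes at $u=0$ for every $a>j$, which is (3).
\end{proof}

We use $p$-adic Hodge theory in the following form.

\begin{theorem}[\cite{Fo, Ts, CN1, CN2}]\label{thm:comp}
Let $Z$ be a smooth projective variety over $\Q_p$, and let $\mathcal Y$ be a smooth affine $\Z_p$-scheme whose generic fibre is open in $Z$. There is a linear automorphism $\Phi$ of $H^i_{\dR}(Z)\otimes\Qbar_p$ with the following properties.

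\noindent\textup{(1)} For each subrepresentation $A$ of $H^i(Z_{\Qbar_p},\Qbar_p)$, the space $D_{\dR}(A)$ is stable under $\Phi$. The valuation of the determinant of $\Phi$ on it is the sum of the jumps of its Hodge filtration.

\noindent\textup{(2)} Restriction to the Monsky--Washnitzer cohomology of $\mathcal Y_{\F_p}$ carries $\Phi$ to Frobenius.
\end{theorem}

\noindent Here $\Phi$ is a geometric Frobenius in the Weil--Deligne representation on Hyodo--Kato cohomology. Part (1) is the potentially semistable comparison theorem together with weak admissibility, and it passes to subquotients. Part (2) is the functoriality of Hyodo--Kato cohomology for smooth dagger varieties, applied to the map to $Z$ from the generic fibre of the weak completion of $\mathcal Y$.

\subsection{$p$-adic preliminaries}
Let $p\nmid m$ be an odd prime and suppose that $t$ is a $p$-adic unit. Write $t=t_0\tau$, with $t_0^{p-1}=1$ and $\tau\equiv1\pmod p$. In this subsection $\rho$, $\red$ and $d'$ are formed with $t_0$. We write $v_p$ for the valuation and $\|\cdot\|$ for the largest $p$-adic absolute value of a coefficient. Congruences between power series are meant coefficientwise.

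For $a\in\Q\cap\Z_p$ with $0<a<1$, define $a'$ by $pa'-a\in\{0,\dotsc,p-1\}$. The map $a\mapsto a'$ permutes each block of $\alpha$. Let $\Gamma_p$ be the $p$-adic gamma function; the properties we need are listed in \cite[Section 3.1]{Mc}.

\begin{lemma}\label{lem:gamma}
There is a series $\gamma_a(z)\in1+z\Z_p[[z]]$ such that $\gamma_a(z)\gamma_{1-a}(-z)=1$ and
\begin{equation*}
\frac{(a)_{pn}}{(pn)!}=\gamma_a(pn)\,\frac{(a')_n}{n!}\qquad(n\geq0).
\end{equation*}
\end{lemma}

\begin{proof}
For $z\in p\Z_p$ put
\begin{equation*}
\gamma_a(z):=\frac{\Gamma_p(a+z)\,\Gamma_p(1)}{\Gamma_p(a)\,\Gamma_p(1+z)}.
\end{equation*}
The two identities follow from the reflection formula and the functional equation of $\Gamma_p$. If $a$ is replaced by a positive integer, this expression equals $\prod(1+z/j)$, taken over $0<j<a$ with $p\nmid j$. Since $\Gamma_p$ is continuous and $1+z\Z_p[[z]]$ is compact, $\gamma_a$ is given by such a series for every $a\in\Z_p$.
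\end{proof}

\noindent We put $\gamma:=\prod_i\gamma_{\alpha_i}$, so that $\gamma(z)\gamma(-z)=1$.

\begin{lemma}\label{lem:red}
For $j\geq1$ we have $s^j=\rho(P)+\red s^j$ with $\deg P\leq j$. The norms $\|P\|$ and $\|\red s^j\|$ are at most $1$ if $t_0\neq1$, and at most $2j$ if $t_0=1$.
\end{lemma}

\begin{proof}
If $t_0\neq1$, then $\rho(s^i)$ has the unit leading coefficient $1-t_0$, and the claim is clear. Let $t_0=1$ and $j\geq d-1$.

For positive integers $a$, expand $[s]_a:=s(s-1)\dotsm(s-a+1)$ as $s^a$ times a series in $1/s$. The coefficients are integer-valued polynomials in $a$. They define $[s]_a\in s^a(1+s^{-1}\Z_p[[s^{-1}]])$ for all $a\in\Z_p$, and the identities
\begin{equation*}
[s+1]_a-[s]_a=a[s]_{a-1},\qquad (s+1-a)[s+1]_a=(s+1)[s]_a
\end{equation*}
remain true. Put $\Pi(s):=\prod_i[s+\alpha_i-1]_{\alpha_i}$, which has leading term $s^{d/2}$. By the second identity,
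\begin{equation*}
\rho(P)=s^d\,\Pi(s)^{-1}\bigl(\Pi(s)P(s)-\Pi(s+1)P(s+1)\bigr).
\end{equation*}
Write $s^{j-d}\Pi(s)=\sum_{i\leq j-d+1}b_i[s]_{d/2+i-1}$ with $b_i\in\Z_p$. Let $P$ be the polynomial part of
\begin{equation*}
-\Pi(s)^{-1}\sum_{i=0}^{j-d+1}\frac{b_i}{d/2+i}\,[s]_{d/2+i}.
\end{equation*}
By the first identity, $\rho$ maps this series to $s^j+O(s^{d-2})$. It also maps $O(s^{-1})$ to $O(s^{d-2})$. So $s^j-\rho(P)$ has degree at most $d-2$. The bounds follow because $0<d+2i\leq2j$.
\end{proof}

Let $\mathcal R$ be the ring of power series over $\Q_p$ which converge on a disc of radius greater than $1$. By Lemma \ref{lem:red}, $\red$ extends to $\mathcal R$, and $Q-\red Q\in\rho(\mathcal R)$. Put
\begin{equation*}
e:=0\quad\text{if }t_0\neq1,\qquad\qquad e:=\lceil\log_3(12d)\rceil\quad\text{if }t_0=1.
\end{equation*}
If $\kappa\in\{\frac12,1\}$ and the coefficient of $s^j$ in $Q$ has valuation at least $\kappa j$ for all $j$, then the lemma gives
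\begin{equation}\label{eq:tail}
\|Q-\red Q\|\leq p^{\,e-\kappa(d-1)}.
\end{equation}
This applies with $\kappa=\frac12$ to $\tau^s:=\exp(s\log\tau)$. Define an operator $U$ on $\mathcal R$ by
\begin{equation*}
(UP)(s):=\gamma(ps)\sum_{k=0}^{p-1}t_0^k\,f_k(ps)\,P(ps+k).
\end{equation*}
Then $U\tau^s=\gamma(ps)\,\tau^{ps}F_p(ps)$ lies in $\Z_p[[ps]]$, and
\begin{equation}\label{eq:reflect}
(U\tau^s)(s)\cdot(U\tau^s)(-s)=F_p(ps)\,F_p(-ps).
\end{equation}

\begin{prop}\label{prop:frob}
The $\chi$-part of the Monsky--Washnitzer cohomology of $Y'_t$ modulo $p$, in degree $d-1$, can be identified with $H_{t_0}$ in such a way that $\omega$ restricts to $\red\tau^s$ and
\begin{equation*}
p^{d-1}\Phi^{-1}(\red P)=\pm\red UP\qquad(P\in\mathcal R),
\end{equation*}
with a sign independent of $P$. If $t=t_0$, the restriction map from $H_t$ is the identity.
\end{prop}

\begin{proof}
First let $t=t_0$. By Lemma \ref{lem:ncd} and \cite{BC}, restriction from de Rham to Monsky--Washnitzer cohomology is an isomorphism. The function $(x\,d/dx)^j(1-x)^{-a}$ is $(1-x)^{-a}$ times a polynomial over $\Z_p$ of degree $j$ in $1/(1-x)$. So $Q(\theta_1,\dotsc,\theta_d)g$ is overconvergent whenever $Q$ converges on a polydisc of radius greater than $1$. Multiples of $\theta_i-\theta_1$ give exact forms, and by \eqref{eq:ode} so do the elements of $\rho(\mathcal R)$. Hence the class of $Q(\theta_1,\dotsc,\theta_d)g\,\Omega$ is $\red Q(s,\dotsc,s)$.

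Lift the Frobenius of $Y_t$ by $x_i\mapsto x_i^p$. Then $p^{d-1}$ times its inverse is induced by $f\Omega\mapsto\psi(f)\Omega$, where $\psi$ averages over the $p$-th roots of $(x_1,\dotsc,x_d)$ whose product is $t$. We detect the last condition by the sum $p^{-1}\sum_{k<p}(t/\prod x_i)^k$. This gives
\begin{equation*}
\psi(f)=\sum_{k=0}^{p-1}t^k\,\psi_1\dotsm\psi_d\bigl((x_1\dotsm x_d)^{-k}f\bigr),
\end{equation*}
where $\psi_i$ sends $\sum c_nx_i^n$ to $\sum c_{pn}x_i^n$. Comparing expansions at $x_i=0$ by means of Lemma \ref{lem:gamma}, we find that
\begin{equation*}
\psi_i\bigl(x_i^{-k}P(\theta_i)(1-x_i)^{-a}\bigr)=Q(\theta_i)(1-x_i)^{-a'},\qquad
Q(s)=\gamma_a(ps)\frac{(a+ps)_k}{(1+ps)_k}P(ps+k).
\end{equation*}
Apply this with the given $P$ for $i=1$ and with $P=1$ for $i>1$. Multiplying and summing over $k$ yields $UP$. The Frobenius of $Y'_t$ differs from that of $Y_t$ by the permutation which restores the order of the exponents $\alpha'_i$, and this changes $\Omega$ only by a sign.

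For general $t$, the map $x_1\mapsto\tau x_1$ identifies the weak completions of $Y_{t_0}$ and $Y_t$. It is the identity modulo $p$, and it pulls $g$ back to $\tau^{\theta_1}g$.
\end{proof}

In particular $U$ acts on $H_{t_0}$. Extend scalars to a finite extension of $\Q_p$ with ring of integers $\mathfrak o$, and put
\begin{equation*}
L:=\bigoplus_{j<d'}\mathfrak o\,s^j,\qquad\qquad L':=\bigoplus_{j<d'}\mathfrak o\,(ps)^j .
\end{equation*}
The next lemma is an approximate version of the strong divisibility of Fontaine and Laffaille \cite{FL}. It holds even when $p$ is much smaller than $d$.

\begin{lemma}\label{lem:lattice}
Let $D\subset H_{t_0}$ be a $U$-stable subspace and let $a_1,\dotsc,a_n$ be a basis of $D\cap L$. Suppose that $p^{k_i}a_i\in L'$ for each $i$ and that $v_p(\det U|_D)=\sum k_i-\delta$, where $k_i,\delta\in\Z$. Then
\begin{equation*}
U(D\cap L)\subset p^{-\delta-(n-1)e}\bigoplus_{i=1}^n\mathfrak o\,p^{k_i}a_i .
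\end{equation*}
\end{lemma}

\begin{proof}
We first show that $L'\subset p^{-e}UL$. Let $j<d'$. By the Chinese remainder theorem there is $P\in\Z_p[s]$, of degree less than $2pd$, with
\begin{equation*}
P\equiv s^j\gamma(s)^{-1}\pmod{s^{2d}},\qquad P\equiv0\pmod{(s-k)^{2d}}\quad(1\leq k<p).
\end{equation*}
Then $UP-(ps)^j\in(ps)^{2d}\Z_p[[ps]]$. By Lemma \ref{lem:red}, the reduction of this difference lies in $p^dL\subset pL'$, and $\red P\in p^{-e}L$. So $L'\subset p^{-e}UL+pL'$, and iteration proves the inclusion.

It follows that $U$ is bijective and that $p^{k_i}a_i\in p^{-e}U(D\cap L)$. The matrix expressing the $p^{k_i}a_i$ in terms of the $Ua_i$ has entries of valuation at least $-e$, and its determinant has valuation $\delta$. Cramer's rule completes the proof.
\end{proof}

\subsection{Two bounds for congruences}
This subsection is elementary. All implied constants are absolute, and $\varphi$ is Euler's function.

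\begin{defi}
Let $b\geq0$ and $1\leq B\leq d$ be integers. An odd prime $p\nmid m$ \emph{satisfies} $\mathrm C(b,B)$ if $t$ is a $p$-adic unit and, for every $j>b$, the coefficient of $z^j$ in $F_p(z)F_p(-z)$ has valuation at least $B-j$.
\end{defi}

We begin with a standard Wronskian estimate, of the kind used in \cite{BM}.

\begin{lemma}\label{lem:wronsk}
Let $w_1,\dotsc,w_J\in\mathbb C(z)$ be linearly independent, with all finite zeros and poles in a non-empty finite set $S$. At a point of $\mathbb C\setminus S$, a non-zero linear combination of the $w_j$ vanishes to order less than $J^2|S|$.
\end{lemma}

\begin{proof}
Put $q:=\prod_{a\in S}(z-a)$. By induction, $q^iw_j^{(i)}/w_j$ is a polynomial of degree at most $i|S|$. So the Wronskian is $q^{-J(J-1)/2}\prod w_j$ times a non-zero polynomial of degree at most $|S|J(J-1)/2$. If a combination vanishes to order $\nu$, then the Wronskian vanishes to order at least $\nu-J+1$.
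\end{proof}

\begin{prop}\label{prop:one}
If some prime $p$ with $N<p\leq2N$ satisfies $\mathrm C(b,B)$, then
\begin{equation*}
B\leq\bigl((b+2)N\log d\bigr)^{O(1)}.
\end{equation*}
\end{prop}

\begin{proof}
Let $S$ consist of the numbers $\pm(\alpha_i+j)$ and $\pm(1+j)$ with $0\leq j\leq p-2$. There are at most $N^2/2$ distinct $\alpha_i$, so $|S|\leq4N^3$. Since $B\leq d$, we may assume that $d\geq p^2|S|$. Consider the $J:=p^2+b$ functions
\begin{equation}\label{eq:family}
(1+z)^i\quad(0\leq i\leq b),\qquad\qquad
\frac{f_k(z)f_l(-z)}{f_k(0)f_l(0)}\quad\bigl(0\leq k,l<p,\ (k,l)\neq(0,0)\bigr).
\end{equation}

We claim that they are linearly independent. The poles of $f_k$ are $-1,\dotsc,-k$, each of order $d$, so the $f_k$ are independent. Suppose that $\sum c_{kl}f_k(z)f_l(-z)$ is a polynomial, and that some $c_{kl}$ other than $c_{00}$ is non-zero. Replacing $z$ by $-z$ if necessary, we may assume that the largest $k$ which occurs is positive. To cancel the pole at $-k$, the non-zero function $\sum_lc_{kl}f_l$ must vanish to order at least $d$ at $k$. The zeros and poles of the $f_l$ are negative, so this contradicts Lemma \ref{lem:wronsk}.

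Put $R:=J^2|S|$. By Lemma \ref{lem:wronsk} again, the $J\times R$ matrix of the first $R$ Taylor coefficients of the functions \eqref{eq:family} has rank $J$. Each function is a product of at most $4pd+b$ factors $(1+z/a)^{\pm1}$, where $|a|\geq1/N$ and the numerator of $|a|$ is at most $pN$. So, after multiplication by $(pN)!^R$, the matrix has integer entries bounded by $\bigl((pN)!\,(4pd+b)N\bigr)^R$. Let $\Delta$ be a non-zero $J\times J$ minor of this integer matrix. Then $\log|\Delta|\leq((b+2)N\log d)^{O(1)}$.

Subtract from $F_p(z)F_p(-z)$ its Taylor polynomial of degree $b$. The result is a $\Z_p$-linear combination of the functions \eqref{eq:family}, in which the function with $(k,l)=(1,0)$ has the unit coefficient $t\prod\alpha_i$. Its first $R$ Taylor coefficients have valuation at least $B-R$. Hence $v_p(\Delta)\geq B-R$, and the bound follows.
\end{proof}

When $N$ is large the Wronskian estimate is too weak, and we use signs instead.

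\begin{lemma}\label{lem:sign}
Let $y_1,\dotsc,y_d>1$ be real numbers, at least half of which are at least $2$. If $l\geq1$ and $2l^2\leq d$, then the coefficient of $z^l$ in $(1+z)^{-d}\prod(1+y_iz)$ is positive.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the $k$-th elementary symmetric function of the $y_i-1$. The function equals $\sum\sigma_kz^k(1+z)^{-k}$, so the coefficient is $\sum_{k=1}^l(-1)^{l-k}\binom{l-1}{k-1}\sigma_k$. We have $k\sigma_k\geq(d/2-k+1)\sigma_{k-1}$. So for $2\leq k\leq l$ the ratio of the $k$-th term to the previous one has absolute value at least $(d/2-k+1)/(k(k-1))>1$. The terms alternate in sign and increase in size, and the last is positive.
\end{proof}

\begin{prop}\label{prop:many}
Suppose that $\mathrm C(b,B)$ is satisfied by every odd prime $p\leq2N$ with $p\nmid m$ and $p^{24}\not\equiv1\pmod N$. Then
\begin{equation*}
\min(B,N)\leq\bigl((b+2)\log d\bigr)^{O(1)}.
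\end{equation*}
\end{prop}

\begin{proof}
Let $j$ be the least even integer greater than $b$. Put
\begin{equation*}
J:=j+2,\qquad y:=J\log d,\qquad \Lambda:=\lceil y^{\kappa}\rceil,\qquad B_0:=J\Lambda,
\end{equation*}
where $\kappa\geq3$ is an absolute constant to be chosen. The implied constants below do not depend on $\kappa$. We assume that $B\geq B_0$ and $N\geq B_0^3$, and derive a contradiction. Note that
\begin{equation*}
d\geq\varphi(N)\geq\sqrt{N/2}\geq B_0\geq2J^2 .
\end{equation*}
Order the numbers $\xi_i:=1/\alpha_i$ so that $N=\xi_1\geq\xi_2\geq\dotsb$, and put $\Sigma(k):=\xi_1+\dots+\xi_k$.

\emph{A non-zero integer.} Let $u_l$ and $u'_l$ be the coefficients of $z^l$ in
\begin{equation*}
w(z):=\frac{f_1(z)}{f_1(0)}=\prod_i\frac{1+\xi_iz}{1+z}\qquad\text{and}\qquad w(z)w(-z)=\prod_i\frac{1-\xi_i^2z^2}{1-z^2}.
\end{equation*}
By Lemma \ref{lem:sign}, $u_j$ and $u_J$ are positive, while $u'_j$ and $u'_J$ are non-zero and have opposite signs. Hence
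\begin{equation*}
\Delta:=u_ju'_J-u_Ju'_j\neq0 .
\end{equation*}
If a prime power $q$ divides the numerator of $\alpha_i$, then $\alpha_i/q$ lies in the same block. So $q$ divides at most $\#\{i:\xi_i>q\}$ of the numerators. It follows that any product of at most $J$ numerators, with distinct indices, divides
\begin{equation*}
Q:=\prod_{i\leq J}\lcm(1,2,\dotsc,\lfloor\xi_i\rfloor).
\end{equation*}
Thus $Q^2u_l$ and $Q^2u'_l$ are integers for $l\leq J$, and $I:=Q^4\Delta$ is a non-zero integer. We have $\log Q\ll\Sigma(J)$ by Chebyshev's estimate, and $|u_l|,|u'_l|\leq(4dN)^l$. Since $N\leq2d^2$ and $J\log d\leq N\leq\Sigma(J)$,
\begin{equation}\label{eq:upper}
\log|I|\ll\Sigma(J).
\end{equation}

\emph{Its prime factors.} Call $p$ \emph{admissible} if it is one of the primes in the statement and $p>\sqrt N$. For such $p$ put $\nu_k:=\#\{i:p<k\xi_i\}$. The integer $p\alpha'_i-\alpha_i$ is less than $k$ exactly when $p\alpha'_i<k$. So $p$ divides $\alpha_i$ for $\nu_1$ indices, and divides $\alpha_i(\alpha_i+1)$ for $\nu_2$ indices. Hence $c:=tf_1(0)$ has valuation $\nu_1$, as $p^2>N$, and $f_k(z)$ lies in the ideal $(p,z)^{\nu_2}$ of $\Z_p[[z]]$ for $2\leq k<p$. Modulo this ideal,
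\begin{equation*}
F_p(z)F_p(-z)\equiv\bigl(1+cw(z)\bigr)\bigl(1+cw(-z)\bigr).
\end{equation*}
Condition $\mathrm C(b,B)$ now gives $v_p(2u_l+cu'_l)\geq\min(B_0,\nu_2)-\nu_1-J$ for $l=j$ and $l=J$. The same bound holds for $v_p(I)$, because
\begin{equation*}
2\Delta=(2u_j+cu'_j)\,u'_J-(2u_J+cu'_J)\,u'_j .
\end{equation*}
As $v_p(I)\geq0$, we conclude that
\begin{equation}\label{eq:vp}
v_p(I)\geq\#\{i\leq B_0:\xi_i\leq p<2\xi_i\}-\#\{i\leq J:p<2\xi_i\}.
\end{equation}

The sum of $\log p$ over the inadmissible primes in $[\xi_{B_0},2N]$ is $O(\sqrt N)$. This is clear for the primes $p\leq\sqrt N$. The congruence $p^{24}\equiv1\pmod N$ holds in only $O(N^{1/3})$ residue classes. Finally, a prime $p\mid m$ in this range divides a denominator which is at least $\xi_{B_0}$, and which is therefore one of $\xi_1,\dotsc,\xi_{B_0}$. So these primes have product at most $N^{B_0}$.

Multiply \eqref{eq:vp} by $\log p$ and sum over the admissible primes. Chebyshev's estimates give $\Sigma(B_0)\ll\log|I|+\Sigma(J)+B_0\sqrt N$. With \eqref{eq:upper} and $B_0\sqrt N\leq N$, this becomes
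\begin{equation}\label{eq:slow}
\Sigma(B_0)\ll\Sigma(J).
\end{equation}

\emph{The growth of $\Sigma$.} Consider the blocks which contain one of $\alpha_1,\dotsc,\alpha_J$. There are at most $J$ of them. Let $T$ be the sum of their sizes. If $M$ is the denominator of one of them, then $M$ has $O(\log d)$ prime factors. So Mertens' theorem gives
\begin{equation*}
\sum_{\substack{a\leq y\\ \gcd(a,M)=1}}\frac1a\leq\prod_{\substack{p\leq y\\ p\nmid M}}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac{\varphi(M)}{M}\log y .
\end{equation*}
Any $J$ values of $a$ beyond $y$ add at most $J/y=1/\log d\ll\varphi(M)/M$. Hence $\Sigma(J)\ll T\log y$.

On the other hand, from each of these blocks with $M>\Lambda$ take the elements $a/M$ with $a\leq\Lambda$. This selects at most $B_0$ elements in all. The reciprocals of those taken from one block have sum at least $\varphi(M)\log\Lambda$. The blocks with $M\leq\Lambda$ have total size at most $B_0\leq\varphi(N)$, so they account for at most half of $T$. Therefore
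\begin{equation*}
\Sigma(B_0)\geq\tfrac12T\log\Lambda\gg\kappa\,\Sigma(J).
\end{equation*}
This contradicts \eqref{eq:slow} once $\kappa$ is large enough.
\end{proof}

\section{Proofs}

We start with $t=\pm1$, where every odd prime not dividing $m$ is available.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $p\nmid m$ be odd. Then $t=t_0$ and $\tau=1$, and $e$ does not depend on $p$. Let $D\subset H_t$ be the de Rham space of the given subrepresentation of $W_p$. By Theorem \ref{thm:comp} and Proposition \ref{prop:frob}, $D$ is stable under $U$ and $v_p(\det U|_D)=\sum h_i$.

Choose a basis $a_1,\dotsc,a_n$ of $D\cap L$ with $a_i\in\Fil^{d-1-h_i}$. By Proposition \ref{prop:dR}, $\deg a_i\leq h_i$. So $p^{h_i}a_i\in L'$, and we may take $a_1=1$. Put $B:=h_{k+1}-ne$, which we may assume is positive. Lemma \ref{lem:lattice}, with $k_i=h_i$ and $\delta=0$, shows that the coefficients of $\red U1$ in degrees above $h_k$ are divisible by $p^B$. By \eqref{eq:tail} the same is true of the series $U1\in\Z_p[[ps]]$. By \eqref{eq:reflect}, the prime $p$ satisfies $\mathrm C(2h_k,B)$.

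Proposition \ref{prop:many} now bounds either $B$ or $N$ by $((h_k+2)\log d)^{O(1)}$. In the second case, Proposition \ref{prop:one} and Bertrand's postulate give a bound of the same shape for $B$. Since $e\ll\log d$, and $e=0$ when $t=-1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:rank} and \ref{cor:RV}]
We may assume that $d$ is large and $n\leq\log d$. Put $\lambda_k:=\log((h_k+2)\log d)$. Theorem \ref{thm:B} gives $\lambda_{k+1}\leq C'\lambda_k$ with $C'$ absolute. So $\log d\leq\lambda_n\leq (C')^{n}\log(2\log d)$, and hence $n\gg\log\log d$. The motive of a newform of weight $d$ would give an outer factor of rank two.
\end{proof}

For general $t$ we must also control the primes at which $t$ is not a unit.

\begin{lemma}\label{lem:modular}
Suppose that $(\alpha,t)$ has a modular evaluation.

\noindent\textup{(1)} For every prime $\ell$, the representation $W_\ell$ is a direct sum of representations of dimension at most two. One of them has levels $0$ and $d-1$.

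\noindent\textup{(2)} If $p\nmid m$ is an odd prime and $v_p(t)\neq0$, then $d\leq N^2$ and $p^{24}\equiv1\pmod N$.
\end{lemma}

\begin{proof}
Call a representation of $\Gal(\Qbar/\Q)$ \emph{modular} if it is a Tate twist of a Dirichlet character or of the representation attached to a newform. Modular representations are irreducible, and their duals and Dirichlet twists are modular.

(1) By \eqref{eq:Greene}, the trace formula and Proposition \ref{prop:dR} (1), $G_p(\alpha;t)$ is the trace of Frobenius on $V_\ell^\vee(1-d)$ for almost all $p\equiv1\pmod m$. By Chebotarev's theorem, the modular evaluation becomes a linear relation between characters of $\Gal(\Qbar/K)$. Let $A$ be an irreducible constituent of $V_\ell$. By linear independence of characters, there is a modular $A'$ with $\Hom_{\Gal(\Qbar/K)}(A,A')\neq0$. The abelian group $\Gal(K/\Q)$ has an eigenvector in this space. So $A$ is a Dirichlet twist of $A'$, and is itself modular.

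The polarization form on $H^{d-1}(Z_t)$ is Galois equivariant. It is non-degenerate on the kernel of restriction to $Y'_t$, since that kernel is a Hodge substructure. As $W_\ell$ does not depend on $\chi$, it follows that $W_\ell\cong W_\ell^\vee(1-d)$. A constituent $A$ of $W_\ell$ is modular and pure of weight $d-1$, so its levels are symmetric under $h\mapsto d-1-h$. The levels of $W_\ell$ are distinct. Hence $A$ occurs only once, and $A\cong A^\vee(1-d)$. Every irreducible subrepresentation of $W_\ell$ is therefore also a quotient, and splits off. So $W_\ell$ is semisimple. The level $0$ occurs, by Lemma \ref{lem:ncd}, and this proves (1).

(2) Take $\ell\neq p$. Here $t\neq1$, so $V_\ell=W_\ell$. The Frobenius traces on $V_\ell$ lie in $\Q(\mu_m)$ and do not depend on $\chi$, so they are rational. Conjugating the coefficients of the modular summands therefore gives another decomposition of $V_\ell$. Conjugation preserves levels, so it fixes each summand. Thus each summand has rational coefficients. By \cite{Ca}, every eigenvalue on $V_\ell$ of an element of the Weil group at $p$ then has degree at most two over $\Q$.

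By Lemma \ref{lem:ncd}, $V_\ell$ is the stalk at $t$ of a lisse sheaf on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Z_p$. The point $t$ reduces to $0$ or $\infty$; let $\mu$ be the local monodromy there. By Abhyankar's lemma, some element of inertia at $p$ acts on $V_\ell$ as $\mu^{|v_p(t)|}$, and an arithmetic Frobenius element acts as an operator $\sigma$ with $\sigma\mu\sigma^{-1}=\mu^p$. By (1), the Jordan blocks of $\mu$ have size at most two.

At $0$ the monodromy is a single block of size $d\geq3$. At $\infty$ it has one block for each eigenvalue $\exp(2\pi i\alpha_k)$, whose size is the multiplicity of $\alpha_k$ \cite{BH}. So $t$ reduces to $\infty$ and all multiplicities are at most two. This gives $d\leq N^2$.

Let $f$ be the order of $p$ modulo $N$. Then $\sigma$ permutes $f$ of the generalized eigenspaces of $\mu$ cyclically. So two eigenvalues of $\sigma$ have as ratio a primitive $f$-th root of unity. This root lies in a compositum of quadratic fields, and hence $f\mid24$.
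\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $(\alpha,t)$ has a modular evaluation and that $d$ is larger than a suitable absolute constant. Put $B:=\lfloor d/3\rfloor$. We first show that every odd prime $p\nmid m$ at which $t$ is a unit satisfies $\mathrm C(0,B)$.

Take the summand of $W_p$ with levels $0$ and $d-1$. Its de Rham space contains $\omega$. Let $D$ be the image of this space in $H_{t_0}$. By Theorem \ref{thm:comp} and Proposition \ref{prop:frob}, $D$ is stable under $U$ and contains $a_1:=\red\tau^s$. By \eqref{eq:tail} we have $a_1\equiv\tau^s\pmod{p^B}$, so $a_1$ is a primitive vector of $L$. The same estimate gives $p^{k_1}a_1\in L'$ for $k_1:=\lceil d/2\rceil+e$.

If $\dim D=1$, then $a_1$ is an eigenvector of $U$. If $\dim D=2$, then $v_p(\det U|_D)=d-1$. In that case complete $a_1$ to a basis $a_1,a_2$ of $D\cap L$, and apply Lemma \ref{lem:lattice} with $k_2=d-1$ and $\delta=k_1$. The coefficient of $a_2$ in $Ua_1$ has valuation at least $d-1-k_1-e\geq B$. In both cases \eqref{eq:tail} shows that $Ua_1\equiv U\tau^s\pmod{p^B}$. So $Ua_1\in L$, and
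\begin{equation*}
U\tau^s\equiv\lambda\,\tau^s\pmod{p^B}
\end{equation*}
for some $\lambda\in\mathfrak o$. By \eqref{eq:reflect}, $F_p(ps)F_p(-ps)\equiv\lambda^2\pmod{p^B}$. This is $\mathrm C(0,B)$.

By Lemma \ref{lem:modular} (2), the hypothesis of Proposition \ref{prop:many} holds. As $d$ is large, we obtain $N\leq(\log d)^{O(1)}$. Then $d>N^2$, so Lemma \ref{lem:modular} (2) shows that $t$ is a unit at every prime greater than $N$. Proposition \ref{prop:one} now gives $\lfloor d/3\rfloor\leq(\log d)^{O(1)}$. Hence $d$ is bounded by an absolute constant.
\end{proof}

\end{document}
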